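\documentclass[reqno,12pt]{amsart}

\parskip = \medskipamount
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\inv}{^{-1}}
\newcommand{\bd}{\partial}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\euc}{\mathrm{euc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\nabla}
\newcommand{\lap}{\Delta}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{propA}[thm]{Proposition}
\newtheorem*{reA}{Theorem A}
\newtheorem*{reB}{Theorem B}
\newtheorem*{reC}{Proposition C}
\newtheorem*{reD}{Proposition D}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
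\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}{Question}

\title{A Short Proof of Stability for Yamabe Blow Up Models of $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a scalar flat, asymptotically flat metric on $\R^3$ whose $L^2$ Sobolev constant is almost Euclidean. Mazurowski and Yao showed that such a metric is close to the flat one in the $d_p$ distance of Lee-Naber-Neumayer. We give a simpler proof, valid for every $p>3$, which needs neither isoperimetric regions nor the isoperimetric profile. A single penalized perimeter problem turns a domain of small isoperimetric ratio into a surface of small Willmore energy, and a convexity property of the capacitary potential turns that surface into a Sobolev test function. We also give a short proof of their convergence theorem for conformal factors.
\end{abstract}

\maketitle

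\section{Introduction}

By the work of Yamabe \cite{Yamabe}, Trudinger \cite{Trudinger}, Aubin \cite{Aubin} and Schoen \cite{Schoen}, each conformal class on a closed manifold contains a metric of constant scalar curvature. In dimension three, one finds this metric by attaining the infimum
\[
Y(M,[g])=\inf_{u>0}\frac{\int_M 8|\grad u|^2+Ru^2\,dv}{\left(\int_M u^6\,dv\right)^{1/3}}.
\]
Aubin proved that $Y(M,[g])\le 8\Lambda$, where $\Lambda=3(\pi/2)^{4/3}$ is the sharp Sobolev constant of $\R^3$. Schoen proved that only the conformal class of the round sphere achieves equality.

Schoen's proof passes to a non-compact manifold. When $Y(M,[g])>0$, the conformal Laplacian has a positive Green's function $\Gamma$ with pole at any chosen point $x$, and $\Gamma^4g$ is a scalar flat, asymptotically flat metric on $M-\{x\}$. Following \cite{MY}, we call this a \emph{blow up model}. For a non-compact 3-manifold, write
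\[
\Lambda(M,g)=\inf\left\{\frac{\int_M|\grad u|^2\,dv}{\left(\int_M u^6\,dv\right)^{1/3}}:\ 0\ne u\in W^{1,2}(M)\right\}.
\]
The Sobolev constant of a blow up model is $Y/8$. Thus the stability of Schoen's theorem on $S^3$ leads to the following question, posed in \cite{MY}.

\begin{question}\label{q}
Let $g$ be a scalar flat, asymptotically flat metric on $\R^3$ with $\Lambda(\R^3,g)$ close to $\Lambda$. In what sense is $g$ close to the Euclidean metric?
\end{question}

\subsection{Earlier Stability Results}
Lower bounds on scalar curvature give poor control of distances, so stability theorems in this subject use weak notions of convergence. For the positive mass theorem, Lee and Sormani \cite{LS} obtained intrinsic flat stability under rotational symmetry, and Dong and Song \cite{DS} obtained Gromov-Hausdorff stability after removing regions of small boundary area. Lee, Naber and Neumayer \cite{LNN} showed that geodesic distance can degenerate in dimensions at least four even when Perelman's entropy is almost Euclidean. They proposed the following substitute.

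\begin{defn}
Let $p>3$. On a Riemannian 3-manifold $(M,g)$, set
\[
d_{p,g}(y,z)=\sup\left\{|f(y)-f(z)|:\ f\in W^{1,p}_{\loc}(M),\ \int_M|\grad f|^p\,dv\le 1\right\}.
\]
The open ball for this distance with center $x$ and radius $r$ is denoted $\mathcal B_{p,g}(x,r)$.
\end{defn}

Their $\eps$-regularity theorem says that almost non-negative scalar curvature and almost Euclidean entropy force $d_p$-closeness to Euclidean space. Mazurowski and Yao \cite{MY} answered Question \ref{q} by deriving the entropy bound from the Sobolev inequality. The purpose of this paper is to simplify that derivation.

\subsection{Main Results}
Our manifolds are smooth, connected and without boundary. \emph{Asymptotically flat} means that the complement of a compact set is diffeomorphic to the exterior of a ball in $\R^3$, with $\bd^k(g_{jl}-\delta_{jl})=O(|x|^{-\gamma-k})$ for $k\le 2$ and some $\gamma>0$. Such a manifold is complete and has bounded curvature.

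\begin{defn}
A sequence $(M_i,g_i)$ \emph{converges to Euclidean space in the $d_p$ sense} if the following holds for every choice of $x_i\in M_i$ and every $r>0$. The metric spaces $(\mathcal B_{p,g_i}(x_i,r),d_{p,g_i})$ converge to $(\mathcal B_{p,\euc}(0,r),d_{p,\euc})$ in the Gromov-Hausdorff distance, and the volumes of these balls converge as well.
\end{defn}

The main theorem of \cite{MY} is the scalar flat case of the next statement.

\begin{thm}\label{main}
Let $(M_i,g_i)$ be asymptotically flat manifolds, homeomorphic to $\R^3$, with $R(g_i)\ge0$ and $\Lambda(M_i,g_i)\ge\Lambda-\delta_i$, where $\delta_i\to0$. Then, for each $p\in(3,\infty)$, they converge to Euclidean space in the $d_p$ sense.
\end{thm}

\begin{rem}
The last step in \cite{MY} is an appeal to \cite[Theorem 1.7]{LNN}, which is stated for $p\ge4$ in dimension three. We add a short argument that covers $3<p<4$ as well.
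\end{rem}

The proof produces, for any base points $x_i$ and all large $i$, diffeomorphisms $\psi_i\colon\Omega_i\to B(0,r_i)\subset\R^3$. Here $\Omega_i$ is a neighborhood of $x_i$, $\psi_i(x_i)=0$ and $r_i\to\infty$. These are the charts of Lee-Naber-Neumayer, and the metrics $h_i=(\psi_i\inv)^*g_i$ satisfy
\begin{equation}\label{charts}
h_i\to g_{\euc}\quad\text{and}\quad h_i\inv\to g_{\euc}\inv\qquad\text{in }L^q_{\loc}(\R^3)\text{ for every }q<\infty.
\end{equation}
In such charts we also recover the second theorem of \cite{MY}. It concerns the conformal factors that take blow up models back to Yamabe metrics on $S^3$.

\begin{thm}\label{main2}
In the setting of Theorem \ref{main}, let $w_i>0$ solve $\lap_{g_i}w_i+\lambda_iw_i^5=0$, where $\lambda_i\to\frac34$, $\int_{M_i}w_i^6\,dv=2\pi^2$ and $\max w_i=w_i(x_i)=1$. Let $\psi_i$ be charts centered at $x_i$ that satisfy \eqref{charts}. Then
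\[
w_i\circ\psi_i\inv\to\left(1+|x|^2/4\right)^{-1/2}
\]
weakly in $W^{1,q}_{\loc}(\R^3)$ for $1\le q<2$, and strongly in $L^s_{\loc}(\R^3)$ for $1\le s<\infty$.
\end{thm}

\subsection{Sketch of Proof}
We keep the order of the implications in \cite{MY}: the Sobolev constant controls the Willmore energy $\mathcal W(\Sigma)=\int_\Sigma H^2\,da$, which controls the isoperimetric constant, which controls the entropy. As there, the $\eps$-regularity theory of \cite{LNN} is quoted. No statement from \cite{MY} is used, and the simplification lies in the first two implications.

\begin{propA}\label{willmore}
Let $(M,g)$ be asymptotically flat and homeomorphic to $\R^3$, with $R\ge0$ and $\Lambda(M,g)\ge\Lambda-\delta$ for some $0\le\delta<\Lambda$. Then every closed, connected, embedded surface $\Sigma\subset M$ satisfies
\[
\mathcal W(\Sigma)\ge16\pi(1-\eps),\qquad\text{where }\eps=\left(\frac{5\Lambda^3}{(\Lambda-\delta)^3}-5\right)^{2/3}.
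\]
\end{propA}

The idea of transplanting a Sobolev extremal along a family of level sets is due to Bray and Neves \cite{BN}, and its harmonic version is due to Mazurowski and Yao \cite{MYRP,MY}. The proof in \cite{MY} imports two estimates that are sharp on Schwarzschild space, from \cite{MYRP} and \cite{Miao}, and then compares asymptotic expansions of several integrals. We need only a cruder estimate, linear in the Willmore deficit, which expresses the fact that one function is convex. This convexity is a reformulation of Miao's \cite[Lemma 3.1]{Miao}, which builds on \cite{Stern,MW,AMO}, and we prove it directly. Normalizing the capacity of $\Sigma$ then removes the need for expansions.

\begin{propA}\label{iso}
Let $(M,g)$ be an asymptotically flat 3-manifold and let $\theta>0$. If $\mathcal W(\Sigma)\ge16\pi\theta$ for every closed, connected, embedded surface $\Sigma$, then
\[
\area(\bd D)^3\ge36\pi\theta\,\vol(D)^2
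\]
for every bounded open set $D$ with smooth boundary.
\end{propA}

This is where we depart most from \cite{MY}. Their argument needs isoperimetric regions of every volume. The existence of these is a theorem of Carlotto-Chodosh-Eichmair \cite{CCE}, which rests on an inequality of Shi \cite{Shi} proved by weak inverse mean curvature flow. Their argument also needs the differentiability properties and small volume asymptotics of the isoperimetric profile, followed by an ODE comparison. We replace all of this by one minimization of
\[
E\mapsto\area(\bd E)-c\left(\int_E\chi\,dv\right)^{2/3},
\]
where $\chi$ is a cut-off function. The cut-off makes existence elementary, and the exponent $2/3$ makes the Euler-Lagrange equation bound the Willmore energy by $\frac49c^3$. Scalar curvature plays no role.

The passage from mean curvature bounds to isoperimetric inequalities through a minimizer goes back to Almgren \cite{Almgren} and Kleiner \cite{Kleiner}. Fogagnolo and Mazzieri \cite{FM} use the profile of a mean convex domain for this purpose, and Wheeler \cite{Wheeler} uses a confined minimizer of the isoperimetric quotient. Our functional is a relative of the generalized Cheeger problem \cite{PS} and of Gromov's $\mu$-bubbles \cite{Gromov}. It involves neither a volume constraint nor an obstacle.

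\subsection{Organization}
Sections \ref{sec:willmore} and \ref{sec:iso} contain the proofs of Propositions \ref{willmore} and \ref{iso}. Theorem \ref{main} is deduced from them in Section \ref{sec:dp}. Section \ref{sec:factors}, which is not needed for Theorem \ref{main}, proves Theorem \ref{main2}.

\section{An Almost Sharp Willmore Inequality}\label{sec:willmore}

Let $(M,g)$ be as in Proposition \ref{willmore}. Fix a closed, connected, embedded surface $\Sigma$, let $\Omega$ be the compact region it bounds, and write $\mathcal W(\Sigma)=16\pi(1-\eta)$.

Let $\varphi$ be the harmonic function on $M-\Omega$ that equals $1$ on $\Sigma$ and tends to $0$ at infinity. It exists because $|x|^{-1/2}$ is superharmonic for large $|x|$. We have $0<\varphi<1$ outside $\Omega$, and $\grad\varphi\ne0$ on $\Sigma$ by the Hopf lemma. The gradient estimate for positive harmonic functions gives $|\grad\varphi|\le C\varphi/|x|$ near infinity. Put $\Sigma_t=\{\varphi=t\}$. By the divergence theorem, there is a number $\rho>0$, the capacity of $\Sigma$, such that
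\begin{equation}\label{flux}
\int_{\Sigma_t}|\grad\varphi|\,da=4\pi\rho
\end{equation}
for all regular values $t\in(0,1]$.

Each regular level set is connected, by the following standard argument. Extend $\varphi$ by $1$ on $\Omega$. By the maximum principle, every component of $\{\varphi>t\}$ meets $\Omega$ and every component of $\{\varphi<t\}$ is unbounded. Hence both sets are connected. A component $\Gamma$ of $\Sigma_t$ separates $M\cong\R^3$, and these two sets lie on opposite sides of it. Every point of $\Sigma_t$ is in the closure of both, so $\Sigma_t=\Gamma$.

\begin{lem}\label{convex}
For each regular value $t\in(0,1)$,
\[
W(t):=\int_{\Sigma_t}|\grad\varphi|^2\,da\le4\pi t^2-2\pi\eta t^3.
\]
\end{lem}

\begin{proof}
Write $f=|\grad\varphi|$. Where $f>0$, let $n=-\grad\varphi/f$, and let $A$, $H=\dv n$ and $K$ be the second fundamental form, mean curvature and Gauss curvature of the level sets. The vector field $f\grad\varphi$ is $C^1$. Its divergence is $Hf^2$ where $f>0$ and is zero elsewhere. By the divergence theorem and the coarea formula, $W$ extends to a locally absolutely continuous function on $(0,1]$, smooth near $1$, with
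\[
W'(t)=\int_{\Sigma_t}Hf\,da\quad\text{for a.e. }t.
\]

Where $f>0$, the Bochner formula and the Gauss equation $2\Ric(n,n)=R+H^2-|A|^2-2K$ give
\begin{equation}\label{bochner}
\frac{\lap f}{f}\ \ge\ |A|^2+\Ric(n,n)\ \ge\ \frac34H^2-K\ \ge\ \frac{3Hf}{\varphi}-\frac{3f^2}{\varphi^2}-K.
\end{equation}
The second step uses $R\ge0$ and $|A|^2\ge H^2/2$, and the third uses $(H-2f/\varphi)^2\ge0$.

To integrate this across critical points, let $f_\sigma=\sqrt{f^2+\sigma}$ for $\sigma>0$. Then $\lap f_\sigma\ge(f/f_\sigma)\lap f$ where $f>0$, and $\lap f_\sigma\ge0$ where $f=0$, since $f_\sigma$ is minimal there. Also, $\lap f/f$ is bounded below on $\{f>0\}$ by the first inequality in \eqref{bochner}. Hence, for $0\le\zeta\in C_c^\infty(0,1)$, Fatou's lemma gives
\[
\int_0^1\zeta''W\,dt=\int_M f\,\lap(\zeta\circ\varphi)\,dv=\lim_{\sigma\to0}\int_M\zeta(\varphi)\,\lap f_\sigma\,dv\ge\int_{\{f>0\}}\zeta(\varphi)\,\lap f\,dv.
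\]
Apply the coarea formula and \eqref{bochner} to the right hand side. Almost every $\Sigma_t$ is regular and connected, so that $\int_{\Sigma_t}K\,da\le4\pi$ by Gauss-Bonnet. We obtain
\[
W''-\frac{3W'}{t}+\frac{3W}{t^2}+4\pi\ge0
\]
in the sense of distributions. The left hand side equals $4t^3F''(t^2)$, where
\[
F(t^2)=\frac{W(t)}{t}-4\pi t.
\]
So $F$ is convex on $(0,1]$. Moreover $F(0^+)=0$, since $W(t)\le4\pi\rho\max_{\Sigma_t}f=o(t)$ by \eqref{flux} and the gradient estimate. Therefore, for $0<s\le1$,
\[
\frac{F(s)}{s}\le F(1)\le F'(1)=\frac12\int_\Sigma(Hf-f^2)\,da-2\pi\le\frac18\mathcal W(\Sigma)-2\pi=-2\pi\eta.
\]
Taking $s=t^2$ proves the lemma.
\end{proof}

\begin{reC}
Let $(M,g)$ be asymptotically flat and homeomorphic to $\R^3$, with $R\ge0$ and $\Lambda(M,g)\ge\Lambda-\delta$ for some $0\le\delta<\Lambda$. Then every closed, connected, embedded surface $\Sigma\subset M$ satisfies $\mathcal W(\Sigma)\ge16\pi(1-\eps)$, where $\eps=(5\Lambda^3/(\Lambda-\delta)^3-5)^{2/3}$.
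\end{reC}

\begin{proof}
We must show that $\eta\le\eps$, so we may assume $0<\eta\le1$. Rescaling $g$ leaves $\eta$ and the hypotheses unchanged, while $\rho$ scales like a length. Choose the scale so that $\rho=\sqrt\eta/4$.

Let $b=\rho/\varphi$. For almost every $r>\rho$, equation \eqref{flux} and Lemma \ref{convex} say that
\[
\int_{\{b=r\}}|\grad b|\,da=4\pi r^2,\qquad\int_{\{b=r\}}|\grad b|^2\,da\le4\pi r^2-2\pi\eta\rho r.
\]
Since $z\inv\ge3z-2z^2$ for $z>0$, it follows that
\[
\int_{\{b=r\}}|\grad b|\inv\,da\ge4\pi(r^2+\eta\rho r).
\]
The Euclidean extremal $U(r)=(1+r^2)^{-1/2}$ satisfies
\[
\int_0^\infty (U')^2r^2\,dr=\frac{3\pi}{16},\qquad\int_0^\infty U^6r^2\,dr=\frac{\pi}{16},\qquad\int_0^\infty U^6r\,dr=\frac14.
\]
Put $u=U(b)$, which is constant on $\Omega$. The coarea formula gives $\int_M|\grad u|^2\,dv\le3\pi^2/4$ and
\[
\int_Mu^6\,dv\ge4\pi\int_\rho^\infty U^6\,(r^2+\eta\rho r)\,dr\ge4\pi\left(\frac\pi{16}+\frac{\eta\rho}4-\rho^3\right)=\frac{\pi^2}4\left(1+\frac{3}{4\pi}\eta^{3/2}\right).
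\]
For $\sigma>0$ the function $(u-\sigma)_+$ is Lipschitz with compact support. Apply the Sobolev inequality to it and let $\sigma\to0$. Since $\Lambda^3=(3\pi^2/4)^3/(\pi^2/4)$ and $3/(4\pi)>1/5$, we find
\[
(\Lambda-\delta)^3\le\frac{\Lambda^3}{1+\eta^{3/2}/5}.
\]
This is the inequality $\eta\le\eps$.
\end{proof}

\section{The Isoperimetric Inequality}\label{sec:iso}

Write $P(E)$ for the perimeter of a set $E$. We use the compactness theorem for sets of finite perimeter and the classical regularity theorem for almost minimizers \cite{Tamanini}, \cite[Part III]{Maggi}; see also \cite{Morgan} for the Riemannian setting. The latter says the following. Suppose a bounded set $E$ in a 3-manifold satisfies
\begin{equation}\label{almost}
P(E)\le P(E')+C\vol(E\triangle E')
\end{equation}
for some constant $C$ and all bounded $E'$. Then, after changing $E$ by a null set, $\bd E$ is an embedded $C^{1,\alpha}$ surface.

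\begin{reD}
Let $(M,g)$ be an asymptotically flat 3-manifold and let $\theta>0$. If $\mathcal W(\Sigma)\ge16\pi\theta$ for every closed, connected, embedded surface $\Sigma$, then $\area(\bd D)^3\ge36\pi\theta\vol(D)^2$ for every bounded open set $D$ with smooth boundary.
\end{reD}

\begin{proof}
Take any $c>\area(\bd D)/\vol(D)^{2/3}$. It suffices to show that $c^3\ge36\pi\theta$. Choose $\chi\in C_c^\infty(M)$ with $0\le\chi\le1$ and $\chi=1$ on $D$. For bounded sets of finite perimeter, define
\[
V(E)=\int_E\chi\,dv,\qquad J(E)=P(E)-c\,V(E)^{2/3}.
\]

First we show that $J$ has a minimizer. Let $N_r$ be the compact region inside the coordinate sphere $|x|=r$, and let $X$ be the outward unit normal field of these spheres. Choose $L$ so that $\spt\chi\subset N_L$ and $\dv X>0$ outside $N_L$. For almost every $r>L$, the divergence theorem gives
\[
0\le\int_{E-N_r}\dv X\,dv\le P(E;M-N_r)-\area(E\cap\bd N_r),
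\]
that is, $P(E\cap N_r)\le P(E)$. Letting $r\searrow L$ shows that $J(E\cap N_L)\le J(E)$. So there is a minimizing sequence inside $N_L$. Its perimeters are bounded because $V\le\int\chi\,dv$. By compactness and lower semicontinuity, some set $E$ minimizes $J$ among all bounded sets.

Since $J(E)\le J(D)<0$, the number $m=V(E)$ is positive and
\[
P(E)<c\,m^{2/3}.
\]
For all $s\ge0$ we have $m^{2/3}-s^{2/3}\le m^{-1/3}|m-s|$. Hence the minimality of $E$ gives \eqref{almost} with $C=cm^{-1/3}$, and $\bd E$ is a non-empty closed $C^{1,\alpha}$ surface. The first variation of $J$ shows that it weakly satisfies
\[
H=\tfrac23\,c\,m^{-1/3}\chi,
\]
so it is smooth by Schauder theory. Any component $\Sigma$ of $\bd E$ now has
\[
16\pi\theta\le\int_\Sigma H^2\,da\le\tfrac49\,c^2m^{-2/3}P(E)<\tfrac49\,c^3.\qedhere
\]
\end{proof}

\section{Convergence in the $d_p$ Distance}\label{sec:dp}

For $\tau>0$, Perelman's entropy \cite{Perelman} of a 3-manifold is
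\[
\mu(g,\tau)=\inf\int_M\left(4\tau|\grad u|^2+\tau Ru^2-u^2\log u^2\right)dv-\frac32\log(4\pi\tau)-3,
\]
where $0\le u\in W^{1,2}(M)$ and $\int_Mu^2\,dv=1$. The Euclidean logarithmic Sobolev inequality \cite{Gross} states that $\mu(g_{\euc},\tau)\ge0$ for all $\tau$. The next lemma is well known; compare \cite{Perelman}, \cite[Remark 1.9]{LNN} and \cite[Section 4]{MY}.

\begin{lem}\label{entropy}
If $(M,g)$ is asymptotically flat, has $R\ge0$, and satisfies the conclusion of Proposition \ref{iso}, then $\mu(g,\tau)\ge\log\theta$ for all $\tau>0$.
\end{lem}

\begin{proof}
Let $u^*$ be the symmetric decreasing function on $\R^3$ with the same distribution function $m(t)=\vol\{u>t\}$ as $u$. If $u$ is smooth with compact support, then for almost every $t\in(0,\max u)$, the Cauchy-Schwarz and isoperimetric inequalities give
\[
\int_{\{u=t\}}|\grad u|\,da\ge\frac{\area\{u=t\}^2}{|m'(t)|}\ge\theta^{2/3}\frac{\area\{u^*=t\}^2}{|m'(t)|}=\theta^{2/3}\int_{\{u^*=t\}}|\grad u^*|\,da.
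\]
Integration in $t$ yields the P\'olya-Szeg\H{o} inequality $\int|\grad u|^2\ge\theta^{2/3}\int|\grad u^*|^2$, which extends to $W^{1,2}$ by density. Rearrangement preserves $\int u^2$ and $\int u^2\log u^2$. Hence $\mu(g,\tau)\ge\mu(g_{\euc},\theta^{2/3}\tau)+\frac32\log\theta^{2/3}\ge\log\theta$.
\end{proof}

We quote the following form of the $\eps$-regularity theorem.

\begin{theorem}[{Lee-Naber-Neumayer \cite[Theorem 1.11]{LNN}}]\label{LNN}
Given $q\ge2$ and $\sigma>0$, there is a $\beta>0$ with the following property. Let $(M^3,g)$ be complete with bounded curvature, and suppose that $R\ge-\beta$ and $\mu(g,\tau)\ge-\beta$ for $0<\tau<2$. Then each $x\in M$ has a neighborhood with a diffeomorphism $\psi$ onto $B=B(0,1)\subset\R^3$ such that $\psi(x)=0$ and $h=(\psi\inv)^*g$ satisfies
\[
\int_B|h-g_{\euc}|_{\euc}^q\,dx\le\sigma\vol_{\euc}(B),\qquad\int_B|h-g_{\euc}|_h^q\,dv_h\le\sigma\vol_h(B).
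\]
\end{theorem}

\begin{reA}
Let $(M_i,g_i)$ be asymptotically flat manifolds, homeomorphic to $\R^3$, with $R(g_i)\ge0$ and $\Lambda(M_i,g_i)\ge\Lambda-\delta_i$, where $\delta_i\to0$. Then, for each $p\in(3,\infty)$, they converge to Euclidean space in the $d_p$ sense.
\end{reA}

\begin{proof}
Propositions \ref{willmore} and \ref{iso} and Lemma \ref{entropy} give
\[
R(g_i)\ge0,\qquad\mu(g_i,\tau)\ge\log(1-\eps_i)\quad\text{for all }\tau>0,
\]
where $\eps_i\to0$. These bounds are invariant under scaling. For $p\ge4$ one may now quote \cite[Theorem 1.7]{LNN} and stop, as in \cite{MY}. To reach every $p>3$, we argue from Theorem \ref{LNN} by H\"older's inequality, in the manner of \cite[Section 8]{LNN} and \cite{AB}.

\emph{Charts.} Fix points $x_i\in M_i$. Apply Theorem \ref{LNN} to $k^{-2}g_i$ with $q=k$ and $\sigma=k^{-k-3}$, dilate the chart by $k$, and let $k=r_i$ tend to infinity sufficiently slowly. The first estimate gives $h_i\to g_{\euc}$ in every $L^q_{\loc}$, and also $\vol_{h_i}(B(0,r_i))\le Cr_i^3$. If $\ell_i$ is the least eigenvalue of $h_i$, the second estimate then bounds $\int\ell_i^{-q}\,dv_{h_i}$ on each fixed ball, for every $q$. Since $dv_{h_i}\ge\ell_i^{3/2}\,dx$, the matrices $h_i\inv$ are bounded in every $L^q_{\loc}$. They also converge locally in measure, so \eqref{charts} holds. It follows that any continuous function of $h_i$ with polynomial growth in $|h_i|+|h_i\inv|$ converges in every $L^q_{\loc}$.

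Identify $\Omega_i$ with $B(0,r_i)$, and write $d_i=d_{p,g_i}$ and $d=d_{p,\euc}$. By Morrey's inequality and scaling, $d(y,z)=c_p|y-z|^{1-3/p}$ with $0<c_p<\infty$. We claim that $d_i(y_i,z_i)\to d(y,z)$ whenever $y_i\to y$ and $z_i\to z$ in $\R^3$.

\emph{Lower bound.} Functions in $C_c^\infty(\R^3)$ suffice to compute $d(y,z)$. Indeed, one can truncate a competitor, cut it off at a large scale $L$ at a cost of $O(L^{3/p-1})$ in $\|\grad f\|_{L^p}$, and mollify. For $f\in C_c^\infty(\R^3)$, extended by zero to $M_i$, we have
\begin{equation}\label{energy}
\|\grad f\|_{L^p(M_i)}\to\|\grad f\|_{L^p(\R^3)}.
\end{equation}
Hence $\liminf d_i(y_i,z_i)\ge d(y,z)$.

\emph{Upper bound.} Pass to a subsequence that realizes $\limsup d_i(y_i,z_i)$. Choose $f_i$ with $\|\grad f_i\|_{L^p(M_i)}\le1$, $f_i(z_i)=0$ and $f_i(y_i)\ge d_i(y_i,z_i)-1/i$. Let $e_i$ be the largest eigenvalue of $h_i$. For any ball $B\subset\R^3$ and $3<q<p$, H\"older's inequality with $1/s=1/q-1/p$ bounds the Euclidean gradient of $f_i$ by
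\[
\|\grad f_i\|_{L^q(B)}\le\big\|e_i^{1/2}(\det h_i)^{-1/(2p)}\big\|_{L^s(B)}\to\vol_{\euc}(B)^{1/s}.
\]
By Morrey's inequality, a subsequence converges locally uniformly to a function $f$ with $\|\grad f\|_{L^q(B)}\le\vol_{\euc}(B)^{1/q-1/p}$. Letting $q\nearrow p$ and then $B\nearrow\R^3$ gives $\|\grad f\|_{L^p(\R^3)}\le1$. Thus $\limsup d_i(y_i,z_i)\le f(y)-f(z)\le d(y,z)$. This proves the claim, so $d_i\to d$ uniformly on compact sets.

\emph{Balls.} Given $r>0$, dilate a bump function to get $f\in C_c^\infty(\R^3)$ with $f(0)>r\|\grad f\|_{L^p(\R^3)}$. By \eqref{energy}, we have $\mathcal B_{p,g_i}(x_i,r)\subset\spt f$ for large $i$. Uniform convergence therefore gives
\[
\mathcal B_{p,\euc}(0,r-o(1))\subset\mathcal B_{p,g_i}(x_i,r)\subset\mathcal B_{p,\euc}(0,r+o(1)).
\]
The outer sets are round balls. Together with $d_i\to d$, these inclusions give Gromov-Hausdorff convergence. Together with $\sqrt{\det h_i}\to1$ in $L^1_{\loc}$, they give convergence of the volumes.
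\end{proof}

\section{The Conformal Factors}\label{sec:factors}

As in \cite{MY}, we pass to the limit in the equation and identify the limit as a Sobolev extremal. Here a single energy estimate, of De Giorgi-Stampacchia type, provides both compactness and non-vanishing.

\begin{reB}
In the setting of Theorem \ref{main}, let $w_i>0$ solve $\lap_{g_i}w_i+\lambda_iw_i^5=0$, where $\lambda_i\to\frac34$, $\int_{M_i}w_i^6\,dv=2\pi^2$ and $\max w_i=w_i(x_i)=1$. Let $\psi_i$ be charts centered at $x_i$ that satisfy \eqref{charts}. Then $w_i\circ\psi_i\inv\to(1+|x|^2/4)^{-1/2}$ weakly in $W^{1,q}_{\loc}(\R^3)$ for $1\le q<2$, and strongly in $L^s_{\loc}(\R^3)$ for $1\le s<\infty$.
\end{reB}

\begin{proof}
We suppress $\psi_i$ from the notation. Fix $\chi\in C_c^\infty(\R^3)$ with $0\le\chi\le1$ and $\chi(0)=1$. Constants may depend on $\chi$ but not on $i$. By \eqref{charts}, the $g_i$-volume of $\spt\chi$ and the norm $\|\grad\chi\|_{L^6(M_i)}$ are bounded. Put $u=\chi w_i$ and $A_t=\{u>t\}$ for $t\ge0$. Testing the equation on $M_i$ with $\chi(u-t)_+$ gives
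\[
\int_{A_t}\left\langle\grad u-w_i\grad\chi,\ \grad u+\frac{u-t}{\chi}\grad\chi\right\rangle dv=\lambda_i\int_{A_t}\chi w_i^5(u-t)\,dv.
\]
Since $0\le(u-t)/\chi\le w_i\le1$ on $A_t$, we get
\begin{equation}\label{cacc}
\int_{A_t}|\grad u|^2\,dv\le C\int_{A_t}(1+|\grad\chi|^2)\,dv\le C\vol(A_t)^{2/3}.
\end{equation}

Take $t=0$. By H\"older's inequality and \eqref{charts}, the $w_i$ are bounded in $W^{1,q}_{\loc}(\R^3)$ for each $q<2$. A subsequence converges in the stated senses, and almost everywhere, to a function $0\le w\le1$. The coefficients of the equation, written in divergence form, converge in every $L^q_{\loc}$. So $\lap w+\frac34w^5=0$ weakly, and $w$ is smooth. Fatou's lemma gives $\int w^6\le2\pi^2$.

Next we show that $w(0)=1$. By \eqref{cacc} and the Sobolev inequality on $M_i$,
\[
\vol(A_{t'})\le C(t'-t)^{-6}\vol(A_t)^2\qquad\text{for }t'>t\ge0.
\]
Fix $0<t<1$, and set $\ell^6=2^{12}C\vol(A_t)$ and $t_k=t+\ell(1-2^{-k})$. Induction gives $\vol(A_{t_k})\le2^{-6k}\vol(A_t)$, so $A_{t+\ell}$ is empty. Since $u(0)=1$, this forces $\ell\ge1-t$. Thus $\vol(A_t)$ is bounded below independently of $i$, and therefore $w\ge t$ somewhere on $\spt\chi$. Letting $t\to1$ and shrinking the support of $\chi$ gives $w(0)=1$.

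Finally, on $\R^3$ the equation gives
\[
\int|\grad(\chi w)|^2=\frac34\int\chi^2w^6+\int w^2|\grad\chi|^2.
\]
Take $\chi=1$ on $B(0,L)$ and $\chi=0$ outside $B(0,2L)$, with $|\grad\chi|\le2/L$. The last term is at most $C\|w\|^2_{L^6(\{|x|>L\})}$ with $C$ independent of $L$, so it tends to zero as $L\to\infty$. Hence
\[
\int|\grad w|^2\le\frac34\int w^6\le\frac34(2\pi^2)^{2/3}\|w\|_{L^6}^2=\Lambda\|w\|_{L^6}^2.
\]
By the Aubin-Talenti classification of Sobolev extremals \cite{AubinSob,Talenti}, $w=\alpha(1+\beta|x-x_0|^2)^{-1/2}$ for some $\alpha,\beta>0$ and $x_0\in\R^3$. The condition $\max w=w(0)=1$ gives $x_0=0$ and $\alpha=1$, and the equation gives $\beta=1/4$. Every subsequence has a further subsequence with this limit, so the whole sequence converges.
\end{proof}

\end{document}
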